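\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{Fragmenting random permutations: a proof by stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\equidist}{\stackrel{d}{=}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
\noindent \textbf{Pitman's fragmentation problem:} can $\{1,\dots,n\}$
be broken up at random, one binary split at a time, so that at the
stage with $k$ pieces one sees the cycles of a uniformly chosen
permutation with $k$ cycles? Goldschmidt, Martin and Span\`o proved
that it can. We give a short proof, based on the observation that
moving a non-singleton element into the block of another element
preserves both refinement and the number of blocks. The only
calculation is the identity $b\cdot a!\,(b-1)!=a\cdot(a-1)!\,b!$.
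\end{abstract}

\section{Introduction}

For $1\le k\le n$, write $\cP^n_k$ for the collection of partitions of
$[n]=\{1,\dots,n\}$ with $k$ blocks. A partition $\pi'$ \emph{refines}
$\pi$ if any two elements which share a block in $\pi'$ also share one
in $\pi$. We call $(\pi_1,\dots,\pi_n)$ a \emph{flag} if
$\pi_k\in\cP^n_k$ for every $k$ and each term refines the one before.
Since the number of blocks goes up by one at each step, this says
exactly that $\pi_{k+1}$ arises by cutting one block of $\pi_k$ in two.
A \emph{fragmentation process} is a random flag.

Given positive weights $w_1,w_2,\dots$, the \emph{Gibbs distribution}
on $\cP^n_k$ gives $\pi$ a probability proportional to
$\prod_{A\in\pi}w_{|A|}$. A set of size $m$ can be arranged into a
cycle in $(m-1)!$ ways. So the cycles of a uniform permutation of
$[n]$, conditioned on there being $k$ of them, form a partition with
the Gibbs distribution
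\begin{equation}\label{eqn:pk}
p_k(\pi)\ \propto\ \prod_{A\in\pi}(|A|-1)!,\qquad \pi\in\cP^n_k.
\end{equation}
Pitman \cite[Problem 1.5.7]{Pitman} asked whether these laws fit
together into a fragmentation process. The same question for other
weights is studied in \cite{BP}; for $w_m\equiv1$ and large $n$ the
answer is negative. Goldschmidt, Martin and Span\`o \cite{GMS} solved
Pitman's problem as follows.

\begin{thm}\label{thm:main}
For every $n$ there is a fragmentation process
$(\Pi_{n,1},\dots,\Pi_{n,n})$ in which $\Pi_{n,k}$ has law $p_k$ for
all $1\le k\le n$.
\end{thm}

The earlier proofs known to us take one of two routes. The first
\cite[Section 2]{GMS} encodes the permutation by the Chinese restaurant
process, and then needs a monotone coupling of independent Bernoulli
variables conditioned on successive values of their sum. In \cite{GMS}
this coupling comes from Strassen's theorem and an inequality of
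Efron. It can be obtained more quickly from the explicit kernel of
Broman, van de Brug, Kager and Meester \cite[Lemma 2.2]{BBKM}, which is
verified by re-indexing a weighted sum over subsets; see also
\cite[Proposition 5.21]{Fleurat}. The second route
\cite[Section 3]{GMS} is an induction on $n$, whose step rests on the
log-concavity of the Stirling numbers of the first kind. It appears in
the language of normalized flows in Harper and Kim \cite{HK}; see also
\cite{GG,HKL}, which use Harper's product theorem.

Our proof works with the partitions themselves and treats all $k$ at
once. It needs no encoding, no induction on $n$ and no inequality, and
it never compares $p_k$ with $p_{k+1}$. We exhibit a random move which
takes flags to flags, and for which $p_k$ is the only stationary law on
$\cP^n_k$. Any stationary random flag then has the right marginals. The
price is that we obtain no formula for the splitting probabilities.

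Two of the ingredients are borrowed. Coupling distributions by running
Markov chains for them together is the method of Holley \cite{Holley}.
See Liggett \cite{Liggett} for its use with a conserved number of
particles, Leskel\"a \cite{Leskela} for a general theory, and
\cite{Li,Virtanen} for recent combinatorial applications. The move is
the resampling step of Moran's model \cite{Moran}, with the last
individual of each type forbidden to die. It is classical that Moran's
model with mutation has the Ewens distribution as its equilibrium (see
\cite{Kelly,DGP}). What appears to be new is the observation that the
restricted step acts on flags, and that this proves
Theorem~\ref{thm:main}.

Section~\ref{sec:existence} contains the whole proof, and the other two
sections are complements. In Section~\ref{sec:limit} we show that the
argument singles out one process, which can be obtained as a limit from
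any initial flag. In Section~\ref{sec:perm} we carry the argument over
from partitions to permutations.

\section{Existence of the process}\label{sec:existence}

The case $n=1$ is trivial, so fix $n\ge2$. For distinct $i,j\in[n]$ and
a partition $\pi$ of $[n]$, define the \emph{move} $T_{ij}$ by
\[
T_{ij}\pi=
\begin{cases}
\pi & \text{if $\{i\}$ is a block of $\pi$},\\
\pi\text{ with $i$ transferred to the block of $j$} & \text{otherwise}.
\end{cases}
\]
In particular, nothing happens if $i$ and $j$ already share a block.
Figure~\ref{fig:moves} shows two examples. A move neither creates nor
empties a block, so it maps $\cP^n_k$ into itself. By a \emph{random
move} we mean $T_{IJ}$, where $(I,J)$ is a uniform ordered pair of
distinct elements of $[n]$, independent of everything else.

\begin{figure}[ht]
\[
\begin{array}{l|cccc}
 & \pi_1 & \pi_2 & \pi_3 & \pi_4\\ \hline
\text{initial flag} & \ 1234\ & \ 123|4\ & \ 12|3|4\ & \ 1|2|3|4\\
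\text{after } T_{34} & 1234 & 12|34 & 12|3|4 & \ 1|2|3|4\\
\text{then after } T_{13} & 1234 & 134|2 & 13|2|4 & \ 1|2|3|4
\end{array}
\]
\caption{Two moves, each applied to every term of a flag with $n=4$.
The first leaves $\pi_3$ alone, because $3$ is a singleton there.}
\label{fig:moves}
\end{figure}

We use only the fact that every Markov chain on a non-empty finite set
has a stationary law, which is unique if the chain is
irreducible.\footnote{For a transition matrix $P$ and any initial law
$\mu$, every limit point of $t^{-1}\sum_{s=0}^{t-1}\mu P^s$ is
stationary. In this section we need uniqueness only when $P$ is
irreducible and reversible with respect to a positive law $p$. If $q$
is stationary, then $h=q/p$ satisfies $Ph=h$. The chain therefore
cannot leave the set where $h$ is maximal, so $h$ is constant.}

\begin{prop}\label{prop:moves}
The moves have the following properties.
\begin{itemize}
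\item[(i)] If $\pi'$ refines $\pi$, then $T_{ij}\pi'$ refines
$T_{ij}\pi$.
\item[(ii)] For each $k$, the Markov chain on $\cP^n_k$ which makes a
random move at each step has $p_k$ as its only stationary law.
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (i), applying the same random move to every term of a flag defines a
Markov chain on the finite set of flags. Let
$(\Pi_{n,1},\dots,\Pi_{n,n})$ be drawn from a stationary law of this
chain. Then $T_{IJ}\Pi_{n,k}\equidist\Pi_{n,k}$ for each $k$, and so
$\Pi_{n,k}$ has law $p_k$ by (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moves}]
(i) The move does not affect whether two elements other than $i$ share
a block. So suppose that $x\ne i$ shares a block with $i$ in
$T_{ij}\pi'$. Then $i$ is not a singleton of $\pi'$, and $x$ lies in
the block of $j$ in $\pi'$. Both statements pass to the coarser
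partition $\pi$, so $x$ shares a block with $i$ in $T_{ij}\pi$.

(ii) Fix $i$. A move $T_{ij}$ which changes the partition replaces two
blocks $A\cup\{i\}$, $B$ by $A$, $B\cup\{i\}$, where $i\notin A\cup B$
and the sizes $a=|A|$ and $b=|B|$ are positive. There are $b$ values of
$j$ which make this change and $a$ values which undo it. In view of
(\ref{eqn:pk}), the identity
\begin{equation}\label{eqn:balance}
b\cdot a!\,(b-1)!\;=\;a\cdot(a-1)!\,b!
\end{equation}
is the detailed balance equation for $p_k$ given $I=i$. Averaging over
$i$, we see that $p_k$ is reversible, and so stationary.

Since moves can be undone, irreducibility will follow if every state
leads to
\[
\pi_k^*=\big\{\{1\},\dots,\{k-1\},\{k,\dots,n\}\big\}.
\]
Suppose that $1,\dots,r-1$ are singletons, where $1\le r<k$. Besides
these singletons and the block of $r$ there is at least one more block.
Move the other members of the block of $r$ into it, one at a time, so
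that $r$ becomes a singleton too. Doing this for $r=1,\dots,k-1$ brings
us to $\pi_k^*$.
\end{proof}

For example, take $n=4$ and $k=2$. Three of the twelve moves take a
given partition with block sizes $3,1$ to one with sizes $2,2$, and
eight take a given partition with sizes $2,2$ to one with sizes $3,1$.
The two shapes thus have stationary probabilities $8/11$ and $3/11$,
matching the eight $3$-cycles and three double transpositions of $[4]$.

\section{A limiting construction}\label{sec:limit}

Any stationary law on flags was good enough for the proof above. In
fact there is only one, so the argument defines a particular
fragmentation process.

\begin{prop}\label{prop:unique}
The chain on flags has a unique stationary law, and converges to it
from every initial flag. This law is invariant under relabelling of
$[n]$.
\end{prop}

\begin{proof}
We show that every flag leads to $(\pi_1^*,\dots,\pi_n^*)$. Suppose
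that $r<n$ and that $\pi_k=\pi_k^*$ for all $k\le r$, which is
automatic when $r=1$. Then $\pi_{r+1}$ cuts $\{r,\dots,n\}$ into two
blocks $A$ and $B$, with $r\in A$. Choose $j\in B$ and apply $T_{ij}$
for each $i\in A\setminus\{r\}$ in turn. This changes $\pi_{r+1}$ into
$\pi_{r+1}^*$. It does not affect $\pi_1^*,\dots,\pi_r^*$, in each of
which $i$ and $j$ share a block. Taking $r=1,\dots,n-1$ proves the
claim.

Hence the chain has a single closed communicating class. This class is
aperiodic, since $T_{n-1,n}$ fixes $(\pi_1^*,\dots,\pi_n^*)$.
Uniqueness and convergence now follow from the convergence theorem for
finite Markov chains. Relabelling $[n]$ preserves the transition
probabilities, and therefore preserves the unique stationary law.
\end{proof}

When $n=4$ the flags fall into two classes under relabelling: twelve in
which $\pi_2$ has block sizes $3,1$, and six in which it has sizes
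$2,2$. Each flag in the first class has probability $2/33$, and each in
the second has probability $1/22$.

\section{Extension to permutation-valued processes}\label{sec:perm}

The argument can also keep track of the cyclic order within each block.
Say that a permutation $\sigma'$ is a \emph{split} of $\sigma$ if it is
obtained by replacing one cycle $(u\,v)$ of $\sigma$, where $u$ and $v$
are non-empty words, by the two cycles $(u)(v)$. The following
statement is equivalent to the normalized flow property proved in
\cite[Theorem 3.1]{HK}.

\begin{prop}
There are random permutations $\sigma_1,\dots,\sigma_n$ of $[n]$ such
that each $\sigma_k$ is uniform among permutations with $k$ cycles, and
$\sigma_{k+1}$ is a split of $\sigma_k$ for each $k<n$.
\end{prop}

\begin{proof}
Put $T_{ij}\sigma=\sigma$ if $\sigma$ fixes $i$. Otherwise, form
$T_{ij}\sigma$ by erasing $i$ from the cycle notation of $\sigma$ and
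writing it immediately after $j$. On the partition into cycles this
acts as the move of Section~\ref{sec:existence}. The proof of
Theorem~\ref{thm:main} applies once we have checked the analogues of
the two parts of Proposition~\ref{prop:moves}.

First, if $\sigma'$ is a split of $\sigma$, then $T_{ij}\sigma'$ is a
split of $T_{ij}\sigma$. If $\sigma$ fixes $i$, neither permutation
changes. If $\sigma'$ does not fix $i$, the same erasure and insertion
are made in both, and neither $u$ nor $v$ becomes empty. In the
remaining case, $\sigma'$ is obtained from $\sigma$ by cutting $i$ out
as a cycle of its own. Cutting $i$ out of $T_{ij}\sigma$ gives the same
permutation, which is $\sigma'=T_{ij}\sigma'$.

Second, the uniform law is the only stationary law on permutations with
$k$ cycles. Suppose that $\sigma$ does not fix $i$. As $j$ varies,
$T_{ij}\sigma$ runs once through the $n-1$ permutations which do not
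fix $i$ and which agree with $\sigma$ after $i$ is erased. It follows
that the transition matrix is symmetric. From any state, the moves used
in Section~\ref{sec:existence} lead to a permutation whose partition is
$\pi_k^*$. Applying $T_{k+1,k},T_{k+2,k+1},\dots,T_{n,n-1}$ in this
order then gives $(1)\cdots(k-1)(k\ \ k{+}1\ \cdots\ n)$. So the chain
is irreducible.
\end{proof}

Finally, we note where the particular weights were used. For general
Gibbs weights, the balance equation (\ref{eqn:balance}) would read
$b\,w_{a+1}w_b=a\,w_aw_{b+1}$. This holds for all $a,b\ge1$ only if
$w_m=c\,d^m(m-1)!$ for some constants $c,d>0$, and these weights give
the laws $p_k$ again. We therefore make no claim about other Gibbs
partitions, for which a partial result is proved in
\cite[Section 4]{GMS}.

\end{document}
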